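\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Ric}{Ric}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ip}{\langle\cdot\,,\cdot\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{pred}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{remark}{Remark}

\begin{document}

\title[Generalized Wallach spaces with arbitrary isotropy groups]
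{Classification of generalized Wallach spaces\\ with arbitrary isotropy groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify generalized Wallach spaces without any assumption on the fundamental group.
Besides the spaces covered by simply connected generalized Wallach spaces, there are eight infinite families,
all with disconnected isotropy group. We extend the classification to arbitrary compact transitive groups.
We also prove that, for an indecomposable $\Z_2\times\Z_2$-grading, the irreducibility of the three summands
can be replaced by the existence of one Einstein metric in the associated three-parameter family.

\vspace{2mm}\noindent Key words and phrases: generalized Wallach space, disconnected isotropy group,
$\Z_2\times\Z_2$-symmetric space, Killing form, Einstein metric, Ricci flow.
\end{abstract}

\maketitle

\section*{Introduction and the main results}

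The aim of this paper is to find all generalized Wallach spaces, simply connected or not. We first fix the notation.

Let $G$ be a compact Lie group and $H$ a closed subgroup, with Lie algebras $\g$ and $\h$.
We always assume that $\h$ contains no non-zero ideal of $\g$.
Unless stated otherwise, $G$ is connected and semisimple, $B$ is the Killing form of $\g$, and $\ip=-B$.
Let $\p$ be the orthogonal complement of $\h$. The space $G/H$ is a {\it generalized Wallach space} if there is an orthogonal decomposition
\begin{equation}\label{dec}
\p=\p_1\oplus\p_2\oplus\p_3
\end{equation}
into irreducible $\Ad(H)$-modules such that
\begin{equation}\label{sym}
[\p_i,\p_i]\subset\h,\qquad i=1,2,3.
\end{equation}
Such a space carries the invariant metrics
\begin{equation}\label{metric}
x_1\ip|_{\p_1}+x_2\ip|_{\p_2}+x_3\ip|_{\p_3},\qquad x_1,x_2,x_3>0.
\end{equation}
Their Ricci curvature depends on the space only through the numbers $a_i=A/d_i$. Here $d_i=\dim\p_i$ and
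$A=\sum\langle[X,Y],W\rangle^2$, where $X,Y,W$ run over orthonormal bases of $\p_1,\p_2,\p_3$.
Throughout, $\{i,j,k\}=\{1,2,3\}$.

These spaces were introduced by Nikonorov \cite{Nik00}. Their Einstein metrics were studied in \cite{LNF,CKL,CN,BF},
and their Ricci flow in \cite{AANS}. The simply connected ones were classified by Nikonorov in \cite{Nik16} and in the correction \cite{Nik21}.
For simple $G$ and connected $H$ the classification was obtained independently by Chen, Kang, and Liang \cite{CKL}.
All these classifications concern modules that are irreducible under the Lie algebra $\h$, as does the recent paper \cite{Mat}.

The definition, however, only asks for irreducibility under the group $H$, and this may be lost on the universal cover.
For example, let
$$
G=SO(4m),\qquad H=S\bigl(O(m)^4\bigr)\rtimes(\Z_2\times\Z_2),\qquad m\ge2,
$$
where the four-group permutes the four blocks transitively. Then $G/H$ is a generalized Wallach space,
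while its universal cover has at least six isotropy summands. For spaces with one summand, the same phenomenon was studied by Wang and Ziller \cite{WZ91}.

By a {\it grading} of $\g$ we mean the decomposition $\g=\h\oplus\p_1\oplus\p_2\oplus\p_3$, with all $\p_i\neq0$, into the joint eigenspaces of a four-group
$\Gamma=\{\Id,\sigma_1,\sigma_2,\sigma_3\}\subset\Aut(\g)$, where $\sigma_i$ has the fixed subalgebra $\kk_i=\h\oplus\p_i$.
Gradings are considered up to isomorphism and renumbering of the $\p_i$.
An orthogonal $\ad(\h)$-invariant decomposition (\ref{dec}) satisfies (\ref{sym}) exactly when it comes from a grading \cite[Section 1]{Nik16}.
A grading is {\it indecomposable} if $\g$ has no $\Gamma$-invariant ideals other than $0$ and $\g$. We put
$$
N=\{g\in G\mid \Ad(g)\p_i=\p_i,\ i=1,2,3\}.
$$
This group has Lie algebra $\h$, so only finitely many subgroups of $N$ have Lie algebra $\h$. Our main result is the following.

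\begin{theorem}\label{main}
Let $G$ be compact, connected, and semisimple, and let $H$ be an arbitrary closed subgroup.
The generalized Wallach spaces $G/H$ are exactly the spaces of the following three types:

{\rm 1)} $(\g,\h)$ is a direct sum of three irreducible symmetric pairs of compact type;

{\rm 2)} $\h$ is the fixed subalgebra of a grading in Table 1, and $H\subset N$;

{\rm 3)} $\h$ is the fixed subalgebra of a grading in Table 2, $H\subset N$, and for each $i$ the group $H$ permutes transitively
the {\rm(}finitely many{\rm)} irreducible $\ad(\h)$-submodules of $\p_i$.

For each grading in Table 2 and each $G$ with Lie algebra $\g$, the group $H=N$ satisfies {\rm 3)}, and no connected group does.
\end{theorem}

\begin{table}[t]
{\bf Table 1.} Gradings in which all $\p_i$ are $\ad(\h)$-irreducible.
In lines 1--3, $n=n_1+n_2+n_3$ and $n_i\geq1$; in line 1 at most one $n_i$ equals $2$.
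In lines 16 and 17, $\f$ is simple; in line 17, $\f=\kk\oplus\m$ is a symmetric decomposition with $\kk$ simple or one-dimensional.

\medskip
{\small\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|c|}\hline
No.&$\g$&$\h$&$d_1,d_2,d_3$&$a_1,a_2,a_3$\\ \hline\hline
1&$so(n)$&$so(n_1)\oplus so(n_2)\oplus so(n_3)$&$d_i=n_jn_k$&$a_i=\frac{n_i}{2(n-2)}$\\ \hline
2&$su(n)$&$s(u(n_1)\oplus u(n_2)\oplus u(n_3))$&$d_i=2n_jn_k$&$a_i=\frac{n_i}{2n}$\\ \hline
3&$sp(n)$&$sp(n_1)\oplus sp(n_2)\oplus sp(n_3)$&$d_i=4n_jn_k$&$a_i=\frac{n_i}{2(n+1)}$\\ \hline
4&$su(2m)$, $m\ge2$&$u(m)$&$m^2-m,\ m^2+m,\ m^2-1$&$\frac{m+1}{4m},\frac{m-1}{4m},\frac14$\\ \hline
5&$so(2m+2)$, $m\ge3$&$u(m)\oplus u(1)$&$2m,\ 2m,\ m^2-m$&$\frac{m-1}{4m},\frac{m-1}{4m},\frac1{2m}$\\ \hline
6&$e_6$&$su(4)\oplus2sp(1)\oplus\R$&$16,16,24$&$\frac14,\frac14,\frac16$\\ \hline
7&$e_6$&$so(8)\oplus\R^2$&$16,16,16$&$\frac16,\frac16,\frac16$\\ \hline
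8&$e_6$&$sp(3)\oplus sp(1)$&$14,28,12$&$\frac14,\frac18,\frac7{24}$\\ \hline
9&$e_7$&$so(8)\oplus3sp(1)$&$32,32,32$&$\frac29,\frac29,\frac29$\\ \hline
10&$e_7$&$su(6)\oplus sp(1)\oplus\R$&$30,40,24$&$\frac29,\frac16,\frac5{18}$\\ \hline
11&$e_7$&$so(8)$&$35,35,35$&$\frac5{18},\frac5{18},\frac5{18}$\\ \hline
12&$e_8$&$so(12)\oplus2sp(1)$&$64,64,48$&$\frac15,\frac15,\frac4{15}$\\ \hline
13&$e_8$&$2so(8)$&$64,64,64$&$\frac4{15},\frac4{15},\frac4{15}$\\ \hline
14&$f_4$&$so(5)\oplus2sp(1)$&$8,8,20$&$\frac5{18},\frac5{18},\frac19$\\ \hline
15&$f_4$&$so(8)$&$8,8,8$&$\frac19,\frac19,\frac19$\\ \hline
16&$4\f$&$\diag(\f)$&$d_i=\dim\f$&$\frac14,\frac14,\frac14$\\ \hline
17&$2\f$&$\diag(\kk)$&$\dim\m,\ \dim\m,\ \dim\kk$&$\frac14,\frac14,\frac{\dim\m}{4\dim\kk}$\\ \hline
\end{tabular}}
\end{table}

\begin{table}[t]
{\bf Table 2.} Gradings that require a disconnected isotropy group.

\medskip
{\small\renewcommand{\arraystretch}{1.5}
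\begin{tabular}{|c|c|c|c|c|c|c|c|}\hline
No.&$\g$&$\h$&range&$d_1=d_2$&$d_3$&$a_1=a_2$&$a_3$\\ \hline\hline
18&$so(4m)$&$4so(m)$&$m\ge2$&$2m^2$&$2m^2$&$\frac m{4m-2}$&$\frac m{4m-2}$\\ \hline
19&$su(4m)$&$s(4u(m))$&$m\ge1$&$4m^2$&$4m^2$&$\frac14$&$\frac14$\\ \hline
20&$sp(4m)$&$4sp(m)$&$m\ge1$&$8m^2$&$8m^2$&$\frac m{4m+1}$&$\frac m{4m+1}$\\ \hline
21&$so(m+4)$&$2so(2)\oplus so(m)$&$m\ge1$, $m\ne2$&$2m$&$4$&$\frac1{m+2}$&$\frac m{2m+4}$\\ \hline
22&$so(4m)$&$2u(m)$&$m\ge2$&$2m^2$&$2m(m-1)$&$\frac{m-1}{4m-2}$&$\frac m{4m-2}$\\ \hline
23&$sp(2m)$&$2u(m)$&$m\ge2$&$2m^2$&$2m(m+1)$&$\frac{m+1}{4m+2}$&$\frac m{4m+2}$\\ \hline
24&$2so(2m)$&$\diag(2so(m))$&$m\ge3$&$m^2$&$m(m-1)$&$\frac14$&$\frac m{4m-4}$\\ \hline
25&$2sp(2m)$&$\diag(2sp(m))$&$m\ge1$&$4m^2$&$2m(2m+1)$&$\frac14$&$\frac m{4m+2}$\\ \hline
\end{tabular}}
\end{table}

Lines 6--15 are the gradings with the same numbers in \cite[Table 1]{Nik16}; all others are constructed in Section \ref{class}.
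Here $r\f$ denotes the direct sum of $r$ copies of $\f$. We have not removed repetitions in low dimensions.
The condition in 3) is made explicit in Proposition \ref{groups}.

\begin{remark}
Table 1 is the list of \cite{Nik16,Nik21}, with one adjustment. In \cite{Nik16}, line 1 has no restriction on the $n_i$.
But $\R^2\otimes\R^2$ is reducible under $SO(2)\times SO(2)$, so the pairs in which two of the $n_i$ equal $2$ belong to Table 2.
They form line 21 and, since $so(6)\simeq su(4)$, the case $m=1$ of line 19.
\end{remark}

The other assumptions in the definition can be relaxed as well. Orthogonality of the decomposition is redundant (Proposition \ref{orth}).
The next theorem drops the assumptions on $G$ and weakens~(\ref{sym}).

\begin{theorem}\label{general}
Let $G$ be any compact Lie group, with an $\Ad(G)$-invariant inner product on $\g$.
Suppose that {\rm(\ref{dec})} is an orthogonal decomposition into irreducible $\Ad(H)$-modules and that each $\h\oplus\p_i$ is a subalgebra. Then either

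{\rm 1)} $\g$ is a direct sum of three ideals $\g_i=(\h\cap\g_i)\oplus\p_i$, or

{\rm 2)} $\g$ is semisimple, {\rm(\ref{sym})} holds, and the grading is a direct sum of $r\ge1$ copies of one grading from Table 1 or 2,
which are permuted transitively by $H$.

Every grading in the tables and every $r\geq1$ occur for some connected space $G/H$.
\end{theorem}

Finally, the same tables answer a question in which irreducibility is not assumed at all.

\begin{theorem}\label{einstein}
Let $G$ be compact, connected, and semisimple, let $\g$ have an indecomposable grading, and let $H\subset N$ have Lie algebra $\h$.
Then the following are equivalent:

{\rm 1)} at least one of the metrics {\rm(\ref{metric})} on $G/H$ is Einstein;

{\rm 2)} the family {\rm(\ref{metric})} is invariant under the Ricci flow;

{\rm 3)} the grading is in Table 1 or 2;

{\rm 4)} the modules $\p_i$ are $\Ad(N)$-irreducible, so that $G/H$ is a finite cover of the generalized Wallach space $G/N$.
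\end{theorem}

Our method is to replace irreducibility by the weaker condition that certain operators $\A_i$ on $\p_i$, which are essentially Casimir operators, be scalar.
Conditions of this kind go back to the work of Wang and Ziller on standard Einstein metrics \cite{WZ85}.
They were also used by Ara\'ujo \cite{Ara} for fibrations with symmetric base and fibre, and by Lauret and Will \cite{LW}
for the spaces $F\times F/\diag(K)$, which include the pairs in lines 17, 24, and 25.
The gradings of simple Lie algebras are known \cite{BG,Kol,HY}, and decompositions of graded semisimple algebras are studied in \cite{Mat}.
We treat the classical and the non-simple algebras directly. Besides Cartan's list of symmetric pairs \cite{Hel},
Theorems \ref{main}--\ref{einstein} use one classification result (\cite[Theorem 1]{Nik16}, \cite{CKL}):

\smallskip
\noindent(E)\ {\it The gradings of exceptional compact simple Lie algebras in which all $\p_i$ are $\ad(\h)$-irreducible are exactly those in lines 6--15 of Table 1.}
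\smallskip

The paper has six sections. Section \ref{oper} introduces the operators $\A_i$, and Section \ref{struct} reduces the problem to indecomposable gradings.
Those with scalar $\A_i$ are found in Section \ref{class}, and the admissible groups $H$ in Section \ref{isotropy}.
Section \ref{eins} contains the proof of Theorem \ref{einstein}. In Section \ref{points} we discuss the new points $(a_1,a_2,a_3)$.

The {\bf proofs of Theorems \ref{main} and \ref{general}} combine Proposition \ref{reduction}, Theorem \ref{scalar}, and Proposition \ref{groups}.
They are given at the end of Section \ref{isotropy}.

\section{Gradings and the operators $\A_i$}\label{oper}

Fix a grading of a compact semisimple Lie algebra $\g$. For $X\in\p_i$, the skew-symmetric operator $\ad X$ preserves $\kk_i$ and interchanges $\p_j$ and $\p_k$.
Hence its restrictions to $\p_j$ and $\p_k$ have the same Hilbert--Schmidt norm. Define a symmetric operator $\A_i$ on $\p_i$ by
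$$
\langle\A_iX,X\rangle=\|\ad X|_{\p_j}\|^2=\|\ad X|_{\p_k}\|^2 .
$$
We have $\trace\A_i=A$, so $\A_i=a_i\Id$ if $\A_i$ is scalar. The operator $\A_i$ commutes with all automorphisms that preserve the grading.
Thus {\bf $\A_i$ is scalar whenever some group of such automorphisms is irreducible on $\p_i$}.

For a simple subalgebra $\af\subset\g$, define $\gamma(\af)>0$ by $B_{\af}=\gamma(\af)B|_{\af}$, where $B_\af$ is the Killing form of $\af$.
Let $T_i$ be the operator on $\kk_i$ that vanishes on the centre and equals $\gamma(\af)\Id$ on each simple ideal $\af$.
It commutes with $\Gamma$, and so preserves $\p_i$. The next lemma is a version of the computation in \cite[Section 4]{Nik16}.

\begin{lem}\label{ratio}
We have $\A_i=\frac12(\Id-T_i)|_{\p_i}$. The eigenvalues of $\A_i$ are rational.
\end{lem}

\begin{proof}
For $X\in\p_i$,
$$
\langle X,X\rangle=\|\ad X\|^2=-B_{\kk_i}(X,X)+2\langle\A_iX,X\rangle=\langle T_iX,X\rangle+2\langle\A_iX,X\rangle .
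$$
Every simple ideal $\af$ of $\kk_i$ contains an element $Y\ne0$ such that the eigenvalues of $\ad Y$ on $\g$ lie in $\sqrt{-1}\,\Z$, namely a multiple of a coroot.
Both $B_\af(Y,Y)$ and $B(Y,Y)$ are integers, so $\gamma(\af)$ is rational.
\end{proof}

We need the following standard values, see e.g. \cite[Section 4]{Nik16}. Put $\varepsilon=-2,0,1$ for the series $so$, $su$, $sp$ respectively.
For the usual inclusions $so(p)\subset so(n)$, $su(p)\subset su(n)$, $sp(p)\subset sp(n)$, the ratio of the Killing forms is
\begin{equation}\label{classical}
\gamma=\frac{p+\varepsilon}{n+\varepsilon}.
\end{equation}
This includes $so(2)$ and both ideals of $so(4)$.

A symmetric subalgebra of an exceptional simple algebra has a simple derived algebra, except in the five quaternionic cases $\af\oplus sp(1)$.
There $sp(1)$ belongs to a long root, and the complexified isotropy module is a sum of two-dimensional $sp(1)$-modules \cite{Wolf}. The ratios are
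\begin{equation}\label{quat}
\begin{array}{c|ccccc}
(\g,\af)&(g_2,sp(1))&(f_4,sp(3))&(e_6,su(6))&(e_7,so(12))&(e_8,e_7)\\ \hline
\gamma(\af)&1/6&4/9&1/2&5/9&3/5\\
\gamma(sp(1))&1/2&2/9&1/6&1/9&1/15
\end{array}
\end{equation}
In each case the two ratios are different.

\begin{lem}\label{centre}
Let $\g$ be simple, and suppose that $\p_3$ contains a non-zero central element of $\kk_3$. Then $d_1=d_2$.
If moreover $\A_3$ is scalar, then the grading is that of line 1 with $(n_1,n_2,n_3)=(1,1,d_1)$.
\end{lem}

\begin{proof}
The pair $(\g,\kk_3)$ is irreducible Hermitian symmetric. So the centre of $\kk_3$ is a line $\R Z\subset\p_3$,
and we can normalize $Z$ so that $J=\ad Z$ is a complex structure on $\p_1\oplus\p_2$. Since $J\p_1=\p_2$, we get $d_1=d_2$.

If $\A_3$ is scalar, then $T_3$ vanishes on $\p_3$, hence $\p_3=\R Z$. Put $(X,Y)=\langle X,Y\rangle/\langle Z,Z\rangle$ on $\p_1$.
For $X,Y,W\in\p_1$ we have $\langle[X,JY],Z\rangle=\langle JX,JY\rangle=\langle X,Y\rangle$, so $[X,JY]=(X,Y)Z$.
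Applying $\ad Z$ gives $[JX,JY]=[X,Y]$. By the Jacobi identity,
$$
J[[X,Y],W]=[X,[Y,JW]]-[Y,[X,JW]]=J\bigl((X,W)Y-(Y,W)X\bigr).
$$
Thus $\ad(\h)|_{\p_1}=so(\p_1)$. This action is faithful, because its kernel commutes with $\p$ and is therefore an ideal of $\g$.
We have now determined all brackets in $\g=so(\p_1)\oplus\p_1\oplus J\p_1\oplus\R Z$. They are the brackets of $so(d_1+2)$ with blocks of sizes $1,1,d_1$.
\end{proof}

\section{Reduction to indecomposable gradings}\label{struct}

\begin{pred}\label{reduction}
Under the hypotheses of Theorem \ref{general}, either assertion {\rm 1)} of that theorem holds, or the following is true.
The algebra $\g$ is semisimple, {\rm(\ref{sym})} holds, and the grading is a direct sum of indecomposable gradings
that are permuted transitively by $H$ and have scalar operators $\A_1,\A_2,\A_3$.
\end{pred}

\begin{proof}
By invariance of the inner product, $[\p_j,\p_k]$ is orthogonal to $\h$, $\p_j$, and $\p_k$. Hence $[\p_j,\p_k]\subset\p_i$.
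Consider the form $\langle[X,Y],W\rangle$ on $\p_1\times\p_2\times\p_3$.

Suppose that it vanishes. Then the $\p_i$ commute with each other, and each $\g_i=\p_i+[\p_i,\p_i]$ is an ideal contained in $\h\oplus\p_i$.
These ideals are pairwise orthogonal, since $[\p_i,\g_j]=0$. The orthogonal complement of their sum is an ideal contained in $\h$, so it is zero. This is assertion 1).

Now suppose that the form does not vanish. Irreducibility gives
\begin{equation}\label{nondeg}
[\p_j,\p_k]=\p_i,\qquad \{X\in\p_i\mid[X,\p_j]=0\}=0 .
\end{equation}
For $X,Y\in\p_i$, write $[X,Y]=U+W$ with $U\in\h$ and $W\in\p_i$. Both $\ad[X,Y]=[\ad X,\ad Y]$ and $\ad U$ preserve $\p_j$.
Hence $[W,\p_j]\subset\p_j\cap\p_k=0$, and $W=0$ by (\ref{nondeg}). This proves (\ref{sym}), so the involutions $\sigma_i$ are automorphisms.
The centre of $\g$ is $\Gamma$-invariant and meets none of $\h,\p_1,\p_2,\p_3$. Therefore $\g$ is semisimple.

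The group $\Ad(H)$ commutes with $\Gamma$ and permutes the minimal $\Gamma$-invariant ideals.
The sum of the ideals in one orbit meets some $\p_i$, hence contains it, and by (\ref{nondeg}) it contains $\p$. So there is only one orbit.
In particular, each minimal ideal meets all three $\p_i$. Finally, each $\A_i$ is scalar, and it restricts to the corresponding operator of each minimal ideal.
\end{proof}

The next statement is not needed in the sequel, but shows that one more hypothesis can be omitted.
Its proof uses the convexity argument familiar from the theory of minimal vectors \cite{RS}.

\begin{pred}\label{orth}
Let $G$ be semisimple. If $\p$ is a direct sum of three irreducible $\Ad(H)$-modules satisfying {\rm(\ref{sym})},
then it is also an orthogonal sum of three such modules.
\end{pred}

\begin{proof}
Put $\omega(X,Y,W)=\langle[X,Y],W\rangle$ on $\p$. Condition (\ref{sym}) says that $\omega(\p_i,\p_i,\p)=0$.
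Let $S$ be the group of linear automorphisms of $\p$ that preserve $\omega$ and commute with $\Ad(H)$.
It maps decompositions of the given kind to decompositions of the same kind.
It contains the involutions $\tau_i$ equal to $\Id$ on $\p_i$ and to $-\Id$ on $\p_j\oplus\p_k$.

Let $\tau\in S$ be an involution with polar decomposition $\tau=Re^P$, where $R$ is orthogonal and $P$ is symmetric.
Both $R$ and $P$ commute with $\Ad(H)$, hence with the Casimir operator $C=-\sum(\ad U_\nu)^2|_\p$, where $(U_\nu)$ is an orthonormal basis of $\h$.
From $\tau=\tau^{-1}$ we get $RPR^{-1}=-P$. Consequently $e^{P/2}\tau e^{-P/2}=R$ and $\trace\bigl(P(\Id-2C)\bigr)=0$.

Take an orthonormal basis $(e_\alpha)$ of $\p$ with $Pe_\alpha=\mu_\alpha e_\alpha$.
For a triple $I=(\alpha,\beta,\delta)$ put $\mu_I=\mu_\alpha+\mu_\beta+\mu_\delta$ and $\omega_I=\omega(e_\alpha,e_\beta,e_\delta)$.
The equality $\langle X,X\rangle=\|\ad X\|^2$ gives $\sum_{\beta,\delta}\omega(X,e_\beta,e_\delta)^2=\langle(\Id-2C)X,X\rangle$, so $\sum\mu_I\omega_I^2=0$.
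Since $e^{-P}R^{-1}$ preserves $\omega$, we also have $\sum e^{-2\mu_I}\omega_I^2=\sum\omega_I^2$. Hence
$$
\sum_I\bigl(e^{-2\mu_I}-1+2\mu_I\bigr)\omega_I^2=0 .
$$
So $\mu_I=0$ whenever $\omega_I\ne0$, and $e^{P/2}\in S$.

We may therefore move the decomposition by an element of $S$ so that $\tau_1$ becomes orthogonal.
Then we repeat the step for $\tau_2$. The operator $P$ now commutes with $\tau_1$, so $\tau_1$ does not change.
The joint eigenspaces of two commuting orthogonal involutions are orthogonal.
\end{proof}

\section{Gradings with scalar operators}\label{class}

We begin with five constructions. In the first three, $V$ is an $n$-dimensional inner product space over $\R$, $\mathbb{C}$, or $\mathbb{H}$, and $\g$ is $so(n)$, $su(n)$, or $sp(n)$.

\smallskip
{\bf (I) Block gradings.} Let $V=V_0\oplus V_1\oplus V_2\oplus V_3$ be an orthogonal sum, with $n_a=\dim V_a$ and at most one $n_a$ equal to zero.
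Put $\sigma_i=\Ad(s_i)$, where $s_i=1$ on $V_0\oplus V_i$ and $s_i=-1$ on $V_j\oplus V_k$.
Then $\p_i=\m_{0i}\oplus\m_{jk}$, where $\m_{ab}$ is the isotropy module of the Grassmannian of $n_a$-planes in $V_a\oplus V_b$.
A non-zero $\m_{ab}$ is $\ad(\h)$-irreducible unless $V$ is real and $n_a=n_b=2$, in which case it is a sum of two irreducible planes.
By Lemma \ref{ratio} and (\ref{classical}),
\begin{equation}\label{block}
\A_i=\frac{n_j+n_k}{2(n+\varepsilon)}\ \text{ on }\m_{0i},\qquad \A_i=\frac{n_0+n_i}{2(n+\varepsilon)}\ \text{ on }\m_{jk}.
\end{equation}
Lines 1--3 and 21 have $n_0=0$; in line 21, $(n_1,n_2,n_3)=(2,2,m)$. In lines 18--20 all $n_a$ equal $m$.

\smallskip
{\bf (II) Unitary gradings.} Let $V=V_+\oplus V_-$ be real or quaternionic, with $V_\pm\neq0$, and let $s_3=\pm1$ on $V_\pm$.
Let $s_1$ be an isometry commuting with $s_3$ such that $s_1^2=-1$. Put $s_2=s_1s_3$ and $\sigma_i=\Ad(s_i)$.
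Then $\h=u(p)\oplus u(q)$, where the dimensions of $V_+,V_-$ are $2p,2q$ in the real case and $p,q$ in the quaternionic case.
The numbers $p,q$ determine the grading. We have $\kk_1\simeq\kk_2\simeq u(p+q)$, so $\p_1$ and $\p_2$ are irreducible of dimension $2pq$.
Further, $\p_3=\n_+\oplus\n_-$, where $\n_+$ is the isotropy module of $(so(2p),u(p))$ or $(sp(p),u(p))$, and $\n_-$ is defined likewise with $q$.
These modules are irreducible, except that $(so(2),u(1))$ gives zero. We have
\begin{equation}\label{unitary}
\A_3=\frac{\dim V_\mp}{2(n+\varepsilon)}\ \text{ on }\n_\pm .
\end{equation}
Line 5 is the real case with $(p,q)=(m,1)$. Lines 22 and 23 have $p=q=m$.

\smallskip
{\bf (III) Line 4.} Let $V=\mathbb{C}^m\oplus\mathbb{C}^m$ with $m\ge2$. Let $\sigma_3$ and $\sigma_1$ be conjugation by the maps
$(v,w)\mapsto(v,-w)$ and $(v,w)\mapsto(\bar w,\bar v)$. The $\p_i$ are the isotropy modules of $(so(2m),u(m))$, $(sp(m),u(m))$, and $(2su(m),su(m))$, hence irreducible.

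\smallskip
{\bf (IV) Double gradings.} Let $\f=\kk\oplus\m$ be the decomposition of a simple algebra $\f$ given by an involution $\theta$.
On $\g=2\f$, let $\sigma_1$ interchange the summands, and let $\sigma_3=(\theta,\theta)$. Then $\h=\diag(\kk)$ and
$$
\p_1=\{(X,X)\mid X\in\m\},\quad \p_2=\{(X,-X)\mid X\in\m\},\quad \p_3=\{(Y,-Y)\mid Y\in\kk\}.
$$
The modules $\p_1,\p_2$ are irreducible, and $a_1=a_2=1/4$ because $\kk_1$ and $\kk_2$ are diagonal copies of $\f$.
The module $\p_3$ is the adjoint module of $\kk$. Since $\kk_3=2\kk$, the operator $\A_3$ is scalar if and only if $B_\kk$ is a multiple of $B_\f|_\kk$.
Lines 17, 24, and 25 are of this type.

\smallskip
{\bf (V) Line 16.} The group $\Gamma$ permutes the summands of $4\f$ simply transitively. Each $\p_i$ is the adjoint module of $\h=\diag(\f)$.

\smallskip
The entries of the tables outside lines 6--15 follow from these descriptions, Lemma \ref{ratio}, and the equalities $a_id_i=A$.
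We also see that all $\p_i$ are $\ad(\h)$-irreducible in Table 1, that some $\p_i$ is reducible in each line of Table 2, and that all $\A_i$ are scalar in both tables.

\begin{theorem}\label{scalar}
Consider an indecomposable grading. If all three operators $\A_i$ are scalar, then the grading is in Table 1 or 2.
If $\A_j$ and $\A_k$ are scalar and $\A_i$ is not, then $d_j=d_k$.
\end{theorem}

\begin{proof}
The group $\Gamma$ permutes the simple ideals of $\g$ transitively, so their number is $4$, $2$, or $1$.

\smallskip
{\it Step 1: $\g$ is not simple.} Identifying the ideals by means of $\Gamma$, we get (V) if there are four ideals and (IV) if there are two.
In (IV), the operators $\A_1,\A_2$ are scalar and $d_1=d_2$. Suppose that $\A_3$ is scalar as well.
If $\kk$ has a centre, then $B_\kk=0$, so $\kk$ is abelian and hence one-dimensional. This case and the case of simple $\kk$ give line 17.
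Otherwise, by Cartan's list, $(\f,\kk)$ is isomorphic to
$$
(so(p+q),so(p)\oplus so(q)),\ \ p,q\ge3,\qquad\text{or}\qquad(sp(p+q),sp(p)\oplus sp(q)),
$$
or to one of the five pairs in (\ref{quat}). The latter are excluded, and (\ref{classical}) forces $p=q$ in the former. This gives lines 24 and 25.

\smallskip
From now on $\g$ is simple. If some $\p_i$ contains a non-zero central element of $\kk_i$, both assertions follow from Lemma \ref{centre}.
This covers $\g=su(2)$, where $\h=0$. So we assume that
\begin{equation}\label{nocentre}
\text{no $\p_i$ contains a non-zero central element of $\kk_i$.}
\end{equation}
Then $\p_i\subset[\kk_i,\kk_i]$, because the centre and the derived algebra of $\kk_i$ are $\Gamma$-invariant.

\smallskip
{\it Step 2: $\g$ is exceptional.} By (\ref{quat}), $\Gamma$ preserves each simple ideal of $\kk_i$.
If $\p_i$ lies in one of them, it is the isotropy module of an irreducible symmetric pair, and so is $\ad(\h)$-irreducible.
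Otherwise $\kk_i=\af\oplus sp(1)$, and $\p_i$ meets both ideals. Then $\A_i$ is not scalar, by (\ref{quat}).
Moreover, for $0\ne X\in\p_i\cap sp(1)$ the operator $\ad X$ is invertible on $\p_j\oplus\p_k$ and interchanges the summands. Hence $d_j=d_k$.
This proves the second assertion, and the first now follows from (E).

\smallskip
{\it Step 3: $\g=so(n)$ with $n=5$ or $n\ge7$, or $\g=sp(n)$ with $n\ge3$.}
Every automorphism is induced by an isometry of $V$, unless $\g=so(8)$.
In that case the image of $\Gamma$ in the outer automorphism group $S_3$ has order at most two, so $\Gamma$ is conjugate to a subgroup of $O(8)/\{\pm1\}$.
Thus we may write $\sigma_i=\Ad(s_i)$ with isometries $s_i$ such that $s_3=s_1s_2$, $s_i^2=\pm1$, and $s_1s_2=\pm s_2s_1$.

If $s_1$ and $s_2$ anticommute, then $s_3^2=-s_1^2s_2^2$, so $s_i^2=-1$ for some $i$.
Then $s_i\in\g$, $\sigma_i(s_i)=s_i$, and $\sigma_j(s_i)=-s_i$. So $s_i$ lies in $\p_i$ and is central in $\kk_i$, contrary to (\ref{nocentre}).
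Hence the $s_i$ commute, and either none or two of them have square $-1$. The grading is of type (I) or (II) respectively.

\smallskip
{\it Step 4: $\g=su(n)$ with $n\ge3$.} Suppose that $\Gamma$ is inner. Then $\sigma_i=\Ad(s_i)$ for $i=1,2$, with $s_i\in U(n)$, $s_i^2=1$, and $s_1s_2=\pm s_2s_1$.
If the sign were negative, $\sqrt{-1}\,s_1$ would be traceless and would contradict (\ref{nocentre}). So the grading is of type (I).

Otherwise we may assume that $\sigma_3=\Ad(s)$ and $\sigma_1=\Ad(t)$, where $s\in U(n)$, $s^2=1$, and $t$ is antiunitary with $t^2=\pm1$ and $ts=\pm st$.
If $ts=st$, the traceless part of $\sqrt{-1}\,s$ contradicts (\ref{nocentre}).
So $t$ interchanges the eigenspaces of $s$, and $(ts)^2=-t^2$. Interchanging $\sigma_1$ and $\sigma_2$ if necessary, we get $t^2=1$.
An orthonormal basis of one eigenspace, together with its image under $t$, identifies the grading with (III).

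\smallskip
{\it Step 5: gradings of types {\rm(I)} and {\rm(II)} in the algebras of Steps 3 and 4.} Consider (I).
If some $n_a$ is zero, we may take $a=0$ after changing the signs of the $s_i$. All $\A_i$ are then scalar, and we get lines 1--3 or 21
(recall that $so(6)$ is treated as $su(4)$). If all $n_a$ are positive, then by (\ref{block}) the operator $\A_i$ is scalar exactly when $n_0+n_i=n_j+n_k$.
If this holds for $i=1,2$, then $n_1=n_2$ and $n_0=n_3$, so $d_1=d_2$. If it holds for all $i$, then all $n_a$ are equal, and we get lines 18--20.

In (II), the operators $\A_1,\A_2$ are scalar and $d_1=d_2$. By (\ref{unitary}), $\A_3$ is scalar exactly when $p=q$ or one of $\n_\pm$ is zero.
This gives lines 22, 23, and 5.
\end{proof}

\section{Determination of the isotropy groups}\label{isotropy}

\begin{lem}\label{trans}
For a grading in Table 2, each $\p_i$ is a sum of pairwise non-isomorphic irreducible $\ad(\h)$-modules.
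A subgroup $H\subset N$ with Lie algebra $\h$ is irreducible on $\p_i$ if and only if it permutes these modules transitively.
\end{lem}

\begin{proof}
In Table 2 we have $a_i<1/2$, so $\p_i\subset[\kk_i,\kk_i]$ by Lemma \ref{ratio}.
Hence $\p_i$ is the sum of its intersections with the minimal $\Gamma$-invariant ideals $\af$ of $[\kk_i,\kk_i]$.
A non-zero intersection is the isotropy module of the irreducible symmetric pair $(\af,\af\cap\h)$.
The algebra $\af\cap\h$ acts non-trivially on this module and trivially on the others, so the modules are pairwise non-isomorphic.
Consequently every $\ad(\h)$-submodule of $\p_i$ is a sum of some of them, and the lemma follows.
\end{proof}

Irreducibility depends only on $\Ad(H)$. So we may take for $G$ the matrix group $SO(n)$, $SU(n)$, or $Sp(n)$ in lines 18--23,
and $F\times F$ with $F=SO(2m)$ or $Sp(2m)$ in lines 24 and 25.

\begin{pred}\label{groups}
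For each grading in Table 2, the group $N$ is irreducible on $\p_1,\p_2,\p_3$.
The group $N$, and the subgroups $H\subset N$ with Lie algebra $\h$ that are irreducible on all $\p_i$, are as follows.

{\rm a)} Lines 18--20: $N$ consists of the elements that permute $V_0,\dots,V_3$ by an element of the normal four-group of $S_4$.
The group $H$ must map onto this four-group.

{\rm b)} Line 21: $N=S(O(2)\times O(2)\times O(m))$. Some element of $H$ must have determinant $-1$ on $\R^m$.

{\rm c)} Lines 22, 23: $N=\{g\mid gs_1g^{-1}=\pm s_1,\ gs_3g^{-1}=\pm s_3\}$. Some element of $H$ must interchange $V_+$ and $V_-$.

{\rm d)} Lines 24, 25: $\Ad(N)$ consists of the pairs $(\Ad g,\Ad g)$, where $g\in F$ preserves or interchanges the two $m$-dimensional blocks.
Some element of $H$ must interchange them.

These conditions on $H$ are sufficient, with two exceptions. In line 18 with $m=2$, the group $H$ must be transitive on the four root planes in each $\p_i$.
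In line 24 with $m=4$, it must be transitive on the four simple ideals of $\h$.
\end{pred}

\begin{proof}
In lines 18--23, the automorphism $\Ad(g)$ commutes with $\sigma_i$ if and only if $gs_ig^{-1}$ is a scalar multiple of $s_i$.
Squaring shows that the scalar is $\pm1$. In type (I) this means that $g$ permutes the $V_a$ by an element of the four-group.
In line 21 the permutation is trivial, since $V_0$ is the only zero block. This describes $N$ in a)--c).
In d), an inner automorphism $(\alpha,\beta)$ of $2\f$ commutes with $\Gamma$ if and only if $\alpha=\beta$ and $\alpha\theta=\theta\alpha$.
It remains to apply Lemma \ref{trans}.

a) The irreducible summands of $\p_i$ are $\m_{0i}$ and $\m_{jk}$, except in line 18 with $m=2$.
They are preserved by the permutation $(0i)(jk)$ and interchanged by the other two non-trivial elements of the four-group.
So we have transitivity for all $i$ exactly when $H$ maps onto the four-group. The block permutation matrices have determinant $1$, so $N$ has this property.
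In the exceptional case, each $\m_{ab}$ is the sum of the planes of complex linear and of antilinear maps $\R^2\to\R^2$.
These are interchanged by an element of $S(O(2)^4)$ that reverses the orientation of $V_a$ and preserves that of $V_b$. So $N$ is transitive here too.

b) Only $\p_3=\R^2\otimes\R^2$ is reducible. Its two planes are interchanged by $(g_1,g_2,g_3)$ exactly when $\det g_1\det g_2=-1$, that is, when $\det g_3=-1$.

c) Only $\p_3=\n_+\oplus\n_-$ is reducible, and its summands are interchanged exactly when $V_+$ and $V_-$ are.
Identify $V_+$ with $V_-$ by an isometry commuting with $s_1$. Then $(v,w)\mapsto(w,v)$ lies in $N$; in the real case its determinant is $(-1)^{2m}=1$.

d) The irreducible summands of $\p_3$ correspond to the simple ideals of $\kk$. There are two of them, one for each block, unless $\kk=2so(4)$.
The element $(v,w)\mapsto(-w,v)$ of $F$ interchanges the blocks.
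If $\kk=2so(4)$, an element of $S(O(4)\times O(4))$ that reverses the orientation of both blocks interchanges the two ideals of each $so(4)$. So $N$ is again transitive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $G/H$ be a generalized Wallach space. Then $H\subset N$. Since $G$ is connected, $\Ad(H)$ preserves every ideal of $\g$. Apply Proposition \ref{reduction}.
In its first case, each $(\g_i,\h\cap\g_i)$ is an effective symmetric pair. Its irreducible summands are $\Ad(H)$-invariant, so there is only one, and we get 1).
In the second case the grading is indecomposable and all $\A_i$ are scalar. Theorem \ref{scalar} and Lemma \ref{trans} give 2) or 3).

Conversely, in case 1) the group $H$ preserves $\h$ and the three ideals, hence also their isotropy modules.
In cases 1) and 2) the $\p_i$ are already irreducible under $\h$, and in case 3) we use Lemma \ref{trans}.
The last assertion follows from Proposition \ref{groups} and from the fact that some $\p_i$ is $\ad(\h)$-reducible in each line of Table 2.
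\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
The dichotomy follows from Proposition \ref{reduction} and Theorem \ref{scalar}.
For the last assertion, let $\g$ be the sum of $r$ copies of a grading from the tables. Let $H$ be the centralizer of $\Gamma$ in $\Aut(\g)$, and put $G=\Int(\g)H$.
Then $H$ has Lie algebra $\h$, and $G/H$ is connected.
The group $H$ contains the product of the $r$ centralizers of the individual copies.
By Theorem \ref{main}, the $r$ summands of $\p_i$ are irreducible under this product.
They are pairwise non-isomorphic, since the involution $\sigma_j$ of one copy acts as $-\Id$ on its own summand and trivially on the others.
Finally, $H$ contains the permutations of the copies. Hence $\p_i$ is $\Ad(H)$-irreducible.
\end{proof}

\section{Einstein metrics in place of irreducibility}\label{eins}

Consider any grading and any metric $(\cdot\,,\cdot)$ of the form (\ref{metric}). If $(X_\alpha)$ is an orthonormal basis of $\p$ for this metric, then by \cite[7.38]{Bes}
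$$
\Ric(X,X)=-\frac12B(X,X)-\frac12\sum_\alpha\bigl([X,X_\alpha]_\p,[X,X_\alpha]_\p\bigr)+\frac14\sum_{\alpha,\beta}\bigl([X_\alpha,X_\beta]_\p,X\bigr)^2 .
$$
This form is $\Gamma$-invariant, so the $\p_i$ are $\Ric$-orthogonal. For $X\in\p_i$ the two sums are equal to
$(x_k/x_j+x_j/x_k)\langle\A_iX,X\rangle$ and $2x_i^2\langle\A_iX,X\rangle/(x_jx_k)$. Therefore the Ricci operator on $\p_i$ is
\begin{equation}\label{ricci}
\frac1{2x_i}\Id+\frac{x_i^2-x_j^2-x_k^2}{2x_1x_2x_3}\,\A_i .
\end{equation}
If all $\A_i$ are scalar, the Einstein equation becomes
\begin{equation}\label{F}
F_1=F_2=F_3,\qquad\text{where}\quad F_i=x_jx_k+a_i(x_i^2-x_j^2-x_k^2).
\end{equation}

\begin{proof}[Proof of Theorem \ref{einstein}]
By Theorems \ref{main} and \ref{scalar}, each of 3) and 4) is equivalent to all $\A_i$ being scalar.
So is 2): by (\ref{ricci}), this is exactly the condition for the Ricci tensor to be tangent to the family (\ref{metric}) at each of its points.
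It remains to compare this condition with 1).

Suppose that a metric (\ref{metric}) is Einstein. By (\ref{ricci}), for each $i$ either $\A_i$ is scalar or $x_i^2=x_j^2+x_k^2$.
The latter equality holds for at most one $i$, so we may assume that $\A_1$ and $\A_2$ are scalar. Suppose that $\A_3$ is not.
Then $x_3^2=x_1^2+x_2^2$. By Theorem \ref{scalar} we have $d_1=d_2$, hence $a_1=a_2=:a$. The Einstein equation now reads
$$
x_3=x_1+2ax_2=x_2+2ax_1 .
$$
If $a=1/2$, then $x_3=x_1+x_2$, which contradicts $x_3^2=x_1^2+x_2^2$. Otherwise $x_1=x_2$, and so $1+2a=\sqrt2$.
This is impossible, because $a$ is rational by Lemma \ref{ratio}. Thus all $\A_i$ are scalar.

The converse is the existence theorem of \cite{Nik00}; we include a short argument.
In the tables we have $0<a_i\le1/2$. The value $1/2$ occurs only in line 1 with two blocks of size one and in line 17 with $\dim\kk=1$.
There we may assume $a_3=1/2$ and $a_1=a_2=a$, and $(x_1,x_2,x_3)=(1,1,2/(1+2a))$ solves (\ref{F}).

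Now let $(a_1,a_2,a_3)\in(0,1/2)^3$. Put $\zeta=\exp(2\pi\sqrt{-1}/3)$, and consider $\Phi=F_1+\zeta F_2+\zeta^2F_3$ on the triangle $x_i\ge0$, $x_1+x_2+x_3=1$.
Its zeros are the solutions of (\ref{F}). There are none on the boundary: if $x_i=0$, then $F_j=F_k$ forces $x_j=x_k$, and then $F_j=0<F_i$.
So the winding number of $\Phi$ along the boundary is the same for all parameters in the open cube.
For $a_1=a_2=a_3=1/4$ we have $\Phi=\frac12(x_1+\zeta^2x_2+\zeta x_3)^2$, whose winding number is $\pm2$. Hence $\Phi$ always has an interior zero.
\end{proof}

\section{The new points $(a_1,a_2,a_3)$}\label{points}

All gradings in Table 2 have $a_1=a_2$. In this case the system (\ref{F}) can be solved explicitly, cf. \cite{LNF}.

\begin{pred}\label{count}
Up to scaling, the family {\rm(\ref{metric})} contains exactly four Einstein metrics in lines 18 and 20, one in line 19, and two in lines 21--25.
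\end{pred}

\begin{proof}
Let $a_1=a_2=a$ and $a_3=b$, with $a,b\in(0,1/2)$. Then
$$
F_1-F_2=(x_2-x_1)\bigl(x_3-2a(x_1+x_2)\bigr).
$$
If $x_1=x_2=1$, the remaining equation is $(a+b)x_3^2-x_3+1-2b=0$. Its real roots are positive, and its discriminant is $D_1=1-4(a+b)(1-2b)$.
If $x_1\ne x_2$, we normalize $x_1+x_2=1$. Then $x_3=2a$, and the remaining equation is $(1+2b)x_1x_2=(a+b)(1-4a^2)$.
It has two solutions if $D_2=1+2b-4(a+b)(1-4a^2)$ is positive, and none otherwise. Now
$$
\begin{array}{lll}
a=b\ \text{(lines 18--20):}& D_1=(1-4a)^2,& D_2=(1+2a)(1-4a)^2;\\
a+b=1/2\ \text{(lines 21--23):}& D_1=1-4a,& D_2=2a(4a-1);\\
a=1/4\ \text{(lines 24, 25):}& D_1=2b(4b-1),& D_2=(1-4b)/4 .
\end{array}
$$
In Table 2 the discriminants vanish only in line 19, and the count follows.
\end{proof}

We recall some facts from \cite{AANS} and \cite[Section 5]{Nik16}. An algebraic surface divides the cube $(0,1/2)^3$ into three components $O_1,O_2,O_3$.
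For parameters in $O_2$, the normalized Ricci flow on the family (\ref{metric}) has four singular points: a stable node and three saddles.
A point $(a,a,a)$ of the cube lies in $O_1$ if $a<1/4$, and in $O_2$ if $a>1/4$.
B\"ohm asked for generalized Wallach spaces with $(a_1,a_2,a_3)\in O_2$.
It is shown in \cite{Nik16} that among lines 1--16 there are just two, those in lines 11 and 13. With disconnected isotropy groups there are infinitely many.

\begin{cor}
A generalized Wallach space has $(a_1,a_2,a_3)\in O_2$ if and only if its grading is in line 11, 13, or 18. The points of $O_2$ that occur are exactly
$$
a_1=a_2=a_3=\frac m{4m-2},\qquad m=2,3,4,\dots
$$
\end{cor}

\begin{proof}
Spaces of type 1) in Theorem \ref{main} have $A=0$. Line 18 gives points of $O_2$, and line 20 gives points of $O_1$.
Lines 19 and 21--25 have at most two Einstein metrics of the form (\ref{metric}), so their points are not in $O_2$.
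The same holds for line 17, by the case $a=1/4$ of the computation above, unless its point lies on the boundary of the cube.
Finally, the values $5/18$ and $4/15$ of lines 11 and 13 coincide with those of line 18 for $m=5$ and $m=8$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AANS} N.\,A. Abiev, A. Arvanitoyeorgos, Yu.\,G. Nikonorov, P. Siasos,
{\it The dynamics of the Ricci flow on generalized Wallach spaces}, Differential Geom. Appl. 35 (2014), 26--43.

\bibitem{Ara} F. Ara\'ujo, {\it Einstein homogeneous bisymmetric fibrations}, arXiv:0907.0684.

\bibitem{BG} Yu. Bahturin, M. Goze, {\it $\Z_2\times\Z_2$-symmetric spaces}, Pacific J. Math. 236 (2008), 1--21.

\bibitem{Bes} A.\,L. Besse, {\it Einstein Manifolds}, Springer, Berlin, 1987.

\bibitem{BF} R.\,G. Bettiol, H. Friedman, {\it Counting homogeneous Einstein metrics}, arXiv:2509.09830.

\bibitem{CKL} Z. Chen, Y. Kang, K. Liang, {\it Invariant Einstein metrics on three-locally-symmetric spaces},
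Comm. Anal. Geom. 24 (2016), 769--792; arXiv:1411.2694.

\bibitem{CN} Z. Chen, Yu.\,G. Nikonorov, {\it Invariant Einstein metrics on generalized Wallach spaces},
Sci. China Math. 62 (2019), 569--584; arXiv:1511.02567.

\bibitem{Hel} S. Helgason, {\it Differential Geometry, Lie Groups, and Symmetric Spaces}, Academic Press, New York, 1978.

\bibitem{HY} J.-S. Huang, J. Yu, {\it Klein four-subgroups of Lie algebra automorphisms}, Pacific J. Math. 262 (2013), 397--420.

\bibitem{Kol} A. Kollross, {\it Exceptional $\Z_2\times\Z_2$-symmetric spaces}, Pacific J. Math. 242 (2009), 113--130.

\bibitem{LW} J. Lauret, C. Will, {\it Einstein metrics on homogeneous spaces $H\times H/\Delta K$}, arXiv:2402.13407.

\bibitem{LNF} A.\,M. Lomshakov, Yu.\,G. Nikonorov, E.\,V. Firsov, {\it Invariant Einstein metrics on three-locally-symmetric spaces},
Siberian Adv. Math. 14 (2004), no.~3, 43--62.

\bibitem{Mat} J. Matsui, {\it Product structures and decompositions of $\Z_2\times\Z_2$-symmetric spaces}, arXiv:2609.09750.

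\bibitem{Nik00} Yu.\,G. Nikonorov, {\it On a class of homogeneous compact Einstein manifolds}, Siberian Math. J. 41 (2000), 168--172.

\bibitem{Nik16} Yu.\,G. Nikonorov, {\it Classification of generalized Wallach spaces}, Geom. Dedicata 181 (2016), 193--212; arXiv:1411.3131.

\bibitem{Nik21} Yu.\,G. Nikonorov, {\it Correction to: Classification of generalized Wallach spaces}, Geom. Dedicata 214 (2021), 849--851.

\bibitem{RS} R.\,W. Richardson, P.\,J. Slodowy, {\it Minimum vectors for real reductive algebraic groups},
J. London Math. Soc. (2) 42 (1990), 409--429.

\bibitem{WZ85} M. Wang, W. Ziller, {\it On normal homogeneous Einstein manifolds}, Ann. Sci. \'Ecole Norm. Sup. (4) 18 (1985), 563--633.

\bibitem{WZ91} M. Wang, W. Ziller, {\it On isotropy irreducible Riemannian manifolds}, Acta Math. 166 (1991), 223--261.

\bibitem{Wolf} J.\,A. Wolf, {\it Complex homogeneous contact manifolds and quaternionic symmetric spaces}, J. Math. Mech. 14 (1965), 1033--1047.

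\end{thebibliography}

\end{document}
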